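\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calW}{\mathcal{W}}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}
\title{On the Capacity of $M$-user Adder Channels with Feedback\\ and the Gain of Adaptive Coin Weighing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A time-varying feedback code is constructed for the noiseless adder channel with $M$ users and input alphabet $\{0,\ldots,q-1\}$. The code makes no errors, and its sum rate is within an absolute constant of the feedback sum capacity for all $M,q\ge2$. This capacity is shown to be $\log q+\frac12\log M+\frac12\log\min\{M,\log(qM)\}+O(1)$ bits, so the gain from feedback is unbounded even for binary inputs. In addition, the code works when every user holds a single bit. It then identifies the counterfeit coins among $M$ coins with $2M/(\log M+\log\log M+O(1))$ weighings on a spring scale, which is optimal up to the $O(1)$ term. To our knowledge, this is the first adaptive strategy proved to beat every non-adaptive one for all large $M$. The saving is at least $(2-o(1))M\log\log M/\log^2M$ weighings, and two rounds of weighings suffice to obtain it.
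\end{abstract}

\section{Introduction}\label{sec:intro}
The output of an adder channel is the integer sum of its inputs. Chang and Weldon~\cite{CW} showed that with $M$ binary inputs and no feedback the sum capacity is $\frac12\log M+O(1)$. Gaarder and Wolf~\cite{GW} used the case $M=2$ as the first example in which feedback enlarges a multiple-access capacity region. For that case, Willems~\cite{Willems} found the feedback sum capacity, which is attained by the Cover--Leung scheme~\cite{CL}, and Florin, Ho, and Jiang~\cite{FHJ} found the largest symmetric zero-error rate. For large $M$, full cooperation would give $\log(M+1)$ bits, and we know of no earlier code whose gain from feedback grows with $M$.

If every user holds one bit, the problem becomes the coin-weighing problem of Shapiro and Fine~\cite{SF}. Erd\H{o}s and R\'enyi~\cite{ER} proved that non-adaptive strategies need $(2-o(1))M/\log M$ weighings, and the entropy argument of Pippenger~\cite{Pip} gives the bound $2M/(\log M+O(1))$. Lindstr\"om~\cite{Lin} and Cantor and Mills~\cite{CM} constructed non-adaptive strategies with $2M/(\log M-\log\log M+O(1))$ weighings. Adaptive strategies that are optimal up to constant factors are known for many related problems~\cite{Bsh,Mar}. However, for the original problem, the best adaptive upper bound has remained the non-adaptive one of the 1960s. Martinsson~\cite{Mar} records as open the question of how far adaptivity can raise the information content of a weighing.

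For Gaussian inputs the corresponding gain is well understood. Kramer~\cite{Kra02} extended the code of Ozarow~\cite{Oza} to $M$ users. In his code, feedback correlates the estimation errors of the users, and the errors are modulated so that they add coherently. For a power $P\ge1$ per user, this multiplies the received power by a factor $\lambda$ of order $\min\{M,\log(PM)\}$, which is optimal~\cite{SGK,Kra21}. Truong and Yamamoto~\cite{TY} gave a time-varying form of this method for interference channels. They modulate with a real Hadamard matrix, which separates the inputs into directions that can be controlled one by one, and they decode from marginal posterior distributions.

In this paper, we carry the Hadamard-modulated cooperation of~\cite{TY} over to the adder channel. The difficulty is that a coin cannot send a real-valued estimation error. It can only be put on the scale or left off. We therefore arrange for the \emph{message bits themselves} to be strongly correlated given the feedback. Carries in binary addition create this correlation, and linear codes keep it from disturbing the other Hadamard directions in use. The results are as follows.
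\begin{itemize}
\item {\bf Long messages:} The zero-error and the ordinary feedback sum capacities both equal $\log q+\frac12\log(M\lambda)+O(1)$, where $\lambda=\min\{M,\log(qM)\}$. The error term is uniform in $M$ and $q$.
\item {\bf One bit per user:} An optimal adaptive strategy obtains $\frac12\log M+\frac12\log\log M+O(1)$ bits per weighing. Up to $O(1)$, this is $\log\log M$ more than in~\cite{Lin,CM}, and at least $\frac12\log\log M$ more than any non-adaptive strategy can obtain.
\item {\bf One use of feedback:} With only two rounds, the loss is at most $\log\log\log M+O(1)$ bits per weighing.
\end{itemize}
Our main contribution is the code. The converse, which shows that it cannot be improved, is a short calculation in the spirit of the dependence-balance bound of Hekstra and Willems~\cite{HW}.

Section~\ref{sec:model} fixes the notation and the two models. Section~\ref{sec:scheme} gives the code and proves that it decodes correctly. Section~\ref{sec:spec} constructs the sets of Hadamard directions that the code needs. The main results are in Section~\ref{sec:main}, and Section~\ref{sec:comp} compares them with the known bounds.

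\section{Channel Model and Preliminaries}\label{sec:model}
\subsection{Mathematical notations}
Logarithms and entropies are to base $2$, and $Y^t:=(Y_1,\ldots,Y_t)$. All constants implied by $O(\cdot)$ are absolute. Adding an independent uniform variable on $(0,1)$ and applying the Gaussian maximum-entropy bound gives the following standard estimate.

\begin{lemma}[{\cite[Ch.~8]{CT}}]\label{lem:ent}
An integer-valued random variable $Y$ satisfies $H(Y)\le\frac12\log\big(2\pi e(\Var Y+\frac1{12})\big)$.
\end{lemma}

For $\alpha\in\bbF_2^k$, let $|\alpha|$ be its Hamming weight, and let $V_\alpha$ be the space of vectors whose support lies in that of $\alpha$. Thus $\dim V_\alpha=|\alpha|$. The Sylvester--Hadamard matrix of order $2^k$ has entries $(-1)^{\alpha\cdot\tau}$ for $\alpha,\tau\in\bbF_2^k$. The Hadamard transform of a real function $f$ on $\bbF_2^k$ is
\begin{equation}
\hat f(\beta):=2^{-k}\sum_{\tau\in\bbF_2^k}f(\tau)(-1)^{\beta\cdot\tau}.
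\end{equation}
The next lemma supplies the waveforms of our code.

\begin{lemma}\label{lem:wave}
Let $U\subseteq\bbF_2^k$ be a subspace of dimension $d$, let $\alpha\in U\setminus\{0\}$, and let $c$ be an integer with $0\le c\le(q-1)2^{d-1}$. There is a function $f=f_{\alpha,U,c}:\bbF_2^k\to\{0,\ldots,q-1\}$ such that
\begin{equation}\label{eq:wave}
f(0)=0,\qquad \hat f(\alpha)=-c\,2^{-d},\qquad \hat f(\beta)=0\quad\text{for all }\beta\notin U.
\end{equation}
\end{lemma}
\begin{IEEEproof}
The set $\{\tau:\alpha\cdot\tau=1\}$ is a union of $2^{d-1}$ cosets of $U^\perp$, each of size $2^{k-d}$. Give these cosets values in $\{0,\ldots,q-1\}$ with sum $c$, and let $f$ vanish elsewhere. The first two properties follow at once. If $\beta\notin U$, then $(-1)^{\beta\cdot\tau}$ sums to zero on every coset of $U^\perp$, which gives the third.
\end{IEEEproof}

\subsection{Adder Channel with Feedback}
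Let $M,q\ge2$. User $m\in\{1,\ldots,M\}$ has a message $W_m$ that is uniform on a finite set $\calW_m$, and the messages are independent. At time $t=1,\ldots,T$, the inputs and the output are
\begin{equation}\label{eq:chan}
X_t^{(m)}=g_t^{(m)}(W_m,Y^{t-1})\in\{0,\ldots,q-1\},\qquad Y_t=\sum_{m=1}^MX_t^{(m)}.
\end{equation}
The receiver estimates all messages from $Y^T$, and the sum rate is $\frac1T\sum_m\log|\calW_m|$. Let $C(M,q)$ be the supremum of the sum rates achievable with vanishing error probability as $T\to\infty$. Let $C_0(M,q)\le C(M,q)$ be the supremum over codes that never err.

Without feedback the inputs are independent, so $\Var Y_t\le M(q-1)^2/4$. By Lemma~\ref{lem:ent} and Fano's inequality, the sum capacity without feedback satisfies
\begin{equation}\label{eq:nofb}
C_{\rm NF}(M,q)\le\log q+\tfrac12\log M+1.05 .
\end{equation}

\subsection{Coin Weighing}
An unknown vector $x\in\{0,1\}^M$ marks the counterfeit coins. A weighing of a set $S$ returns $\sum_{m\in S}x_m$. Let $T^*(M)$ be the least worst-case number of weighings with which an adaptive strategy determines $x$. Let $T^*_\nu(M)$ be the same quantity for strategies with $\nu$ rounds, in which each weighing may depend only on the answers of earlier rounds. Thus $T^*\le T_2^*\le T_1^*$.

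A strategy is a zero-error code for~\eqref{eq:chan} with $q=2$ and $W_m=x_m$, in which each user sends its bit times a coefficient in $\{0,1\}$ determined by $Y^{t-1}$. The argument for~\eqref{eq:nofb} gives the known non-adaptive bound~\cite{ER,Pip}
\begin{equation}\label{eq:static}
T_1^*(M)\ge\frac{2M}{\log M+4.1}.
\end{equation}

\section{A General Time-varying Coding Scheme for the Adder Channel with Feedback}\label{sec:scheme}
The scheme runs in rounds. As in~\cite{CL}, each round leaves some uncertainty at the receiver, which the users remove together in the next round. This uncertainty is stored in \emph{packets}, which are described by the following lemma.

\begin{lemma}\label{lem:packet}
Let $s\ge1$ and $e_s:=6\cdot2^s-5$. There is a linear form $\Pi_s$ in $e_s+s-1$ binary variables, with nonnegative integer coefficients, that has the following properties.
\begin{enumerate}
\item $0\le\Pi_s(x)<2^{e_s}$ for all $x$.
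\item For every value $u$ of $\Pi_s$ there is a set $S(u)$ of variables such that $\sum_{j\in S(u)}x_j$ takes distinct values on the vectors $x$ with $\Pi_s(x)=u$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For $i=0,\ldots,s-1$, put $\ell_i:=2^{i+1}$ and $c_i:=\sum_{j=0}^{\ell_i-1}4^j$. Block $i$ consists of one variable $h_i$ and $3\ell_i$ further variables, which we read as the binary digits of an integer $A_i\in[0,2^{3\ell_i})$. The number of variables is $s+6(2^s-1)=e_s+s-1$. Define
\begin{equation}
u_i:=A_i+c_ih_i,\qquad B_i:=2^{3\ell_i}+c_i,\qquad \Pi_s:=\sum_{i=0}^{s-1}u_i\prod_{j<i}B_j .
\end{equation}
Since $0\le u_i<B_i$, the value of $\Pi_s$ determines every $u_i$. Since $c_i<4^{\ell_i}/3$ and $\sum_i2^{-\ell_i}\le1/3$,
\begin{equation}
\Pi_s<\prod_iB_i\le2^{6(2^s-1)}\prod_i\Big(1+\frac{2^{-\ell_i}}3\Big)\le2^{e_s-1}\exp(1/9)<2^{e_s}.
\end{equation}
This proves 1).

Now fix $u_i$. If only one value of $h_i$ is compatible with $0\le A_i<2^{3\ell_i}$, then block $i$ is known, and we put $S_i:=\emptyset$. Otherwise $A_i$ equals $a_0:=u_i$ when $h_i=0$, and $a_1:=u_i-c_i$ when $h_i=1$.

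Consider the binary addition $a_1+c_i=a_0$. The digits of $a_0$ and $a_1$ in a given position differ exactly when the digit of $c_i$ there differs from the incoming carry. For $j<\ell_i$, the digits of $c_i$ in positions $2j$ and $2j+1$ are $1$ and $0$. If $a_0$ and $a_1$ agree in position $2j$, the carry into that position is $1$. The carry out of it is then also $1$, so they differ in position $2j+1$. Hence $a_0$ and $a_1$ differ in at least $\ell_i=2^{i+1}$ positions.

It follows that for some $\sigma_i\in\{0,1\}$ there is a set $S_i$ of exactly $2^i$ positions in which $a_{\sigma_i}$ has digit $1$ and $a_{1-\sigma_i}$ has digit $0$. With $S(u):=\bigcup_iS_i$, we obtain
\begin{equation}\label{eq:coh}
\sum_{j\in S(u)}x_j=\sum_{i:\,S_i\ne\emptyset}2^i\,\mathbf 1\{h_i=\sigma_i\}.
\end{equation}
This number determines the remaining $h_i$, and therefore all the $A_i$.
\end{IEEEproof}

A \emph{packet of order $s$} is a group of $e_s+s-1$ message bits. We call $u=\Pi_s(x)$ its \emph{value} and $S(u)$ its \emph{resolving set}. The choice of $c_i$ uses the familiar fact that an alternating binary pattern has no shorter signed-digit form~\cite{Rei}.

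A \emph{slot system} of order $k$ and depth $D$ consists of a nonempty set $\calA\subseteq\bbF_2^k\setminus\{0\}$ of \emph{slots} and, for every $\alpha\in\calA$, a subspace $U_\alpha$ such that
\begin{equation}\label{eq:slot}
U_\alpha\subseteq V_\alpha,\qquad\dim U_\alpha=D,\qquad U_\alpha\cap\calA=\{\alpha\}.
\end{equation}

Let $r:=\lfloor\log(q-1)\rfloor$, so that $\log q-1\le r\le\log q$. Round $n=1,\ldots,\nu$ uses a slot system $\calA_n$ of order $k_n$ and depth $D_n$, with $K_n$ slots. It creates $P_n\ge0$ packets of order $s_n\ge1$. With $b_n:=r+D_n-1$, we require
\begin{equation}\label{eq:cond}
6\cdot2^{s_n}\lceil P_n/K_n\rceil\le b_n,\qquad P_n\le K_{n+1}\ \ (n<\nu),\qquad P_\nu=0 .
\end{equation}
The message bits first sent in a round are its \emph{fresh} bits. We assume that no user owns more than one fresh bit in any two consecutive rounds.

\subsection{Encoding}\label{sec:enc}
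We describe round $n$ and omit the subscript $n$. Distribute the $P$ new packets so that each slot gets at most $\lceil P/K\rceil$ of them. Assign the packets of round $n-1$ to distinct slots. Then do the following for every slot $\alpha$.
\begin{itemize}
\item Step 1: Let $p$ be the number of new packets in the slot, and let $\Pi^{(0)},\ldots,\Pi^{(p-1)}$ be their values. By~\eqref{eq:cond}, $pe_s\le b$. Take further fresh bits $v_j$ for $pe_s\le j<b$. If an old packet is assigned to the slot, let $\Gamma_\alpha$ be the sum of the bits in its resolving set, and otherwise let $\Gamma_\alpha:=0$. Define
\begin{equation}\label{eq:Q}
Q_\alpha:=\sum_{j=0}^{p-1}2^{je_s}\Pi^{(j)}+\sum_{j=pe_s}^{b-1}2^jv_j+2^b\,\Gamma_\alpha .
\end{equation}
This is a linear form in message bits.
\item Step 2: Index the $2^k-1$ channel uses of the round by $\tau\in\bbF_2^k\setminus\{0\}$. If a bit $x$ has coefficient $c$ in $Q_\alpha$, its owner sends $x\,f_{\alpha,U_\alpha,c}(\tau)$.
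\item Step 3: Take further fresh bits $z_{\alpha,i}$ for $0\le i<|\alpha|-D$. The owner of $z_{\alpha,i}$ sends $z_{\alpha,i}\,f_{\alpha,V_\alpha,2^i}(\tau)$.
\end{itemize}
Users that occur in no slot send $0$.

\subsection{Decoding}\label{sec:dec}
Let $Y(\tau)$ be the outputs of the round, and put $Y(0):=0$.
\begin{itemize}
\item The receiver visits the slots in order of decreasing weight. At slot $\alpha$ it computes
\begin{equation}\label{eq:E}
E_\alpha:=-2^D\Big(\hat Y(\alpha)-\sum_{\beta\in\calA:\,|\beta|>|\alpha|}\ \sum_iz_{\beta,i}\,\hat f_{\beta,V_\beta,2^i}(\alpha)\Big).
\end{equation}
It reads $Q_\alpha$ from the integer part of $E_\alpha$, and the bits $z_{\alpha,i}$ from the fractional part.
\item From $Q_\alpha\bmod2^b$ it reads the bits $v_j$ and the values of the new packets.
\item From $\Gamma_\alpha=\lfloor Q_\alpha/2^b\rfloor$ it recovers all bits of the old packet assigned to the slot.
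\end{itemize}
The users repeat these steps on the feedback, and so they learn the resolving sets for the next round.

\subsection{Analysis of the decoder}
\begin{theorem}\label{thm:code}
Under~\eqref{eq:cond}, round $n$ takes $2^{k_n}-1$ channel uses and has
\begin{equation}\label{eq:F}
F_n=\sum_{\alpha\in\calA_n}(|\alpha|+r-1)+P_n(s_n-1)
\end{equation}
fresh bits. The receiver recovers all $\sum_nF_n$ bits without error, and feedback is used only between rounds.
\end{theorem}
\begin{IEEEproof}
A slot with $p$ new packets has $p(e_s+s-1)+(b-pe_s)+(|\alpha|-D)=|\alpha|+r-1+p(s-1)$ fresh bits. This gives~\eqref{eq:F}.

We argue by induction on $n$. Suppose that the values of the packets of round $n-1$ are determined by the outputs so far. Then all parties know the coefficients in~\eqref{eq:Q}. By Lemma~\ref{lem:packet}, the first two sums in~\eqref{eq:Q} total less than $2^b$ for every choice of the bits. Hence all coefficients are integers in $[0,2^b]$, and $2^b\le(q-1)2^{D-1}$. In Step~3 we have $2^i\le2^{|\alpha|-1}$. Thus Lemma~\ref{lem:wave} provides every waveform. Each user sends at most one waveform in the round, so all inputs lie in $\{0,\ldots,q-1\}$. Since all waveforms vanish at $0$, the function $Y$ is their weighted sum on the whole of $\bbF_2^k$.

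Fix $\alpha\in\calA$, and let $\beta\ne\alpha$ be another slot. By~\eqref{eq:slot}, $\alpha\notin U_\beta$, so Step~2 of slot $\beta$ contributes nothing to $\hat Y(\alpha)$. Step~3 of slot $\beta$ contributes only if $\alpha\in V_\beta$, which implies $|\beta|>|\alpha|$. Those contributions are subtracted in~\eqref{eq:E}. Therefore, by~\eqref{eq:wave},
\begin{equation}
E_\alpha=Q_\alpha+\sum_{i=0}^{|\alpha|-D-1}2^{i+D-|\alpha|}z_{\alpha,i}.
\end{equation}
Here $Q_\alpha$ is an integer, and the sum is a binary fraction in $[0,1)$. By downward induction on $|\alpha|$, all $Q_\alpha$ and $z_{\alpha,i}$ are read correctly. So are the $v_j$, the new packet values, and the $\Gamma_\alpha$. By part 2) of Lemma~\ref{lem:packet}, every packet of round $n-1$ is now known. Since $P_\nu=0$, nothing is left after round $\nu$.
\end{IEEEproof}

\begin{remark}
Step~3 and its triangular decoder are Lindstr\"om's method~\cite{Lin} in the Fourier form of Bshouty~\cite{Bsh}. That decoder must know a bit before it can subtract the bit from other slots, so it cannot handle packets, whose bits are still unknown. The last condition in~\eqref{eq:slot} removes this obstacle. Outside its own slot, a packet affects only Hadamard coefficients that the receiver never uses.
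\end{remark}

\section{Hadamard Spectrum of Channel Inputs for the Proposed Scheme}\label{sec:spec}
By~\eqref{eq:cond} and~\eqref{eq:F}, a packet can gain about $\log(r+D)$ bits. For small alphabets we therefore need a large depth, while almost every Hadamard direction must remain a slot. The two requirements are compatible.

\begin{proposition}\label{prop:slots}
The following slot systems of order $k$ exist.
\begin{enumerate}
\item For $k\ge1$, the \emph{full system}, with $D=1$ and $K=2^k-1$ slots.
\item For $k\ge800$, the \emph{central system}, with $D=\lfloor k/6\rfloor$ and $K\ge(1-400/k)2^k$ slots.
\end{enumerate}
Both satisfy $\sum_{\alpha\in\calA}|\alpha|\ge Kk/2$.
\end{proposition}
\begin{IEEEproof}
For 1), take all nonzero $\alpha$ with $U_\alpha=\{0,\alpha\}$. The weights sum to $k2^{k-1}$.

For 2), let $\calA$ consist of all $\alpha$ with $\big||\alpha|-k/2\big|\le k/40$. Chebyshev's inequality gives the bound on $K$, and by symmetry the mean weight is $k/2$.

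Fix $\alpha\in\calA$. We use the greedy Gilbert--Varshamov argument~\cite{MS} to build a subspace of $V_\alpha$ that contains $\alpha$ and whose nonzero vectors have weight greater than $k/20$. Start from $U=\{0,\alpha\}$. A Hamming ball of radius $k/20$ has at most $2^{0.29k}$ points, because the binary entropy of $1/20$ is less than $0.29$. While $\dim U<D$, the balls around the points of $U$ cover at most
\begin{equation}
2^{k/6+0.29k}<2^{0.475k}\le|V_\alpha|
\end{equation}
points. We can therefore adjoin an uncovered vector of $V_\alpha$ and keep the weight condition. Let $U_\alpha$ be the space of dimension $D$ so obtained.

If $\beta\in U_\alpha$ and $\beta\ne\alpha$, then $\alpha+\beta$ is a nonzero vector of $U_\alpha$. Since $\beta\in V_\alpha$,
\begin{equation}
|\beta|=|\alpha|-|\alpha+\beta|<\frac k2+\frac k{40}-\frac k{20}=\frac k2-\frac k{40}.
\end{equation}
Hence $\beta\notin\calA$, which proves~\eqref{eq:slot}.
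\end{IEEEproof}

Two special cases show how the scheme is related to earlier codes. They are not needed in the proofs.

\subsection{Case of no feedback $(\nu=1)$}
Take $q=2$ and the full system. No packet is created, and one more fresh bit can take the place of each $\Gamma_\alpha$. Then $2^k-1$ weighings identify $k2^{k-1}$ coins, which is the count of~\cite{Lin,CM}.

\subsection{Case of one packet per slot $(P_n=K_n)$}
Given the packet value, the bits of a set $S_i$ in~\eqref{eq:coh} are all equal, although their common value has not been decoded. They are sent with the same waveform, so they add coherently. With the parameters of Appendix~\ref{app:cap}, there are on the order of $M/\lambda$ slots, and each $\Gamma_\alpha$ has a range of order $\lambda$. This corresponds to a received power of order $q^2(M/\lambda)\lambda^2=q^2M\lambda$. Thus $\lambda$ plays the role of the eigenvalue of the normalized input covariance matrix in~\cite{Kra02,TY}.

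\section{Main Results}\label{sec:main}
\begin{theorem}\label{thm:cap}
Let
\begin{equation}
\lambda:=\min\{M,\log(qM)\},\qquad\Phi(M,q):=\log q+\tfrac12\log(M\lambda).
\end{equation}
There is an absolute constant $c_0$ such that, for all $M,q\ge2$,
\begin{equation}
\Phi(M,q)-c_0\le C_0(M,q)\le C(M,q)\le\Phi(M,q)+1.3 .
\end{equation}
\end{theorem}
\begin{IEEEproof}
The lower bound is proved in Appendix~\ref{app:cap}, and the upper bound in Section~\ref{sec:conv}.
\end{IEEEproof}

\subsection{A converse from the marginal posterior distributions}\label{sec:conv}
An output can have a large variance only if it moves the marginal posterior distributions of the messages. The next proposition makes this precise.

\begin{proposition}\label{prop:conv}
Consider any code for~\eqref{eq:chan} and any joint distribution of the messages, and let $J:=\sum_mI(W_m;Y^T)$. Then
\begin{equation}\label{eq:conv}
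H(Y^T)\le\frac T2\log\Big(2\pi e\Big[\frac{\ln2}2(q-1)^2M\frac JT+\frac1{12}\Big]\Big).
\end{equation}
\end{proposition}
\begin{IEEEproof}
Let $\Delta_t^{(m)}:=\bbE[X_t^{(m)}|Y^t]-\bbE[X_t^{(m)}|Y^{t-1}]$. Let $\delta_t^{(m)}\in[0,1]$ be the total variation distance between the laws of $W_m$ given $Y^t$ and given $Y^{t-1}$. Then
\begin{align}
\bbE\Var(Y_t|Y^{t-1})&\stackrel{(a)}{=}\bbE\Big[\Big(\sum_m\Delta_t^{(m)}\Big)^2\Big]\nonumber\\
&\stackrel{(b)}{\le}M(q-1)^2\sum_m\bbE\big[(\delta_t^{(m)})^2\big]\nonumber\\
&\stackrel{(c)}{\le}\frac{\ln2}2M(q-1)^2\sum_mI(W_m;Y_t|Y^{t-1}).
\end{align}
Here (a) holds because $Y_t=\sum_m\bbE[X_t^{(m)}|Y^t]$. Step (b) uses the Cauchy--Schwarz inequality and the fact that, for fixed $Y^{t-1}$, the input $X_t^{(m)}$ is a function of $W_m$ with values in $[0,q-1]$. Step (c) is Pinsker's inequality. The mutual informations sum to $J$ over $m$ and $t$. Now apply Lemma~\ref{lem:ent} to each term of $H(Y^T)=\sum_tH(Y_t|Y^{t-1})$ and use the concavity of the logarithm.
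\end{IEEEproof}

For independent messages, $J\le H(Y^T)\le T\log(qM)$. Replacing $(q-1)^2$ by $q^2$ in~\eqref{eq:conv} then absorbs the term $1/12$, and we obtain
\begin{equation}
\frac{H(Y^T)}T\le\log q+\frac12\log\big(M\log(qM)\big)+\frac12\log(\pi e\ln2).
\end{equation}
The last term is less than $1.3$. Together with $H(Y^T)\le T\log(qM)$, this gives
\begin{equation}\label{eq:HY}
H(Y^T)\le T\big(\Phi(M,q)+1.3\big).
\end{equation}
The upper bound in Theorem~\ref{thm:cap} follows from Fano's inequality.

\subsection{Case of binary inputs $(q=2)$}
\begin{corollary}
Both $C_0(M,2)$ and $C(M,2)$ equal $\frac12\log M+\frac12\log\log M+O(1)$. In particular, the zero-error sum capacity with feedback exceeds the ordinary sum capacity without feedback by at least $\frac12\log\log M-O(1)$.
\end{corollary}
\begin{IEEEproof}
Combine Theorem~\ref{thm:cap} with~\eqref{eq:nofb}.
\end{IEEEproof}

\subsection{Case of one bit per user}
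With long messages, the first round, which has no packets to resolve, has a negligible effect on the rate. For coins we obtain the same effect by letting the rounds double in length.

\begin{theorem}\label{thm:coin}
As $M\to\infty$,
\begin{align}
T^*(M)&=\frac{2M}{\log M+\log\log M+O(1)},\label{eq:Tstar}\\
T_2^*(M)&\le\frac{2M}{\log M+\log\log M-2\log\log\log M-O(1)}.\label{eq:T2}
\end{align}
\end{theorem}
\begin{IEEEproof}
For uniform $x$, a correct strategy has $H(Y^T)=M$. Thus~\eqref{eq:HY} gives the lower bound in~\eqref{eq:Tstar}. The two upper bounds are proved in Appendix~\ref{app:coin}.
\end{IEEEproof}

\begin{corollary}\label{cor:gain}
Both $T^*(M)$ and $T_2^*(M)$ equal
\begin{equation}\label{eq:second}
\frac{2M}{\log M}-(2+o(1))\frac{M\log\log M}{\log^2M}.
\end{equation}
Moreover, $T_1^*(M)-T_2^*(M)\ge(2-o(1))M\log\log M/\log^2M$.
\end{corollary}
\begin{IEEEproof}
The right-hand sides of~\eqref{eq:Tstar} and~\eqref{eq:T2} both have the expansion~\eqref{eq:second}, and $T^*\le T_2^*$. By~\eqref{eq:static}, $T_1^*(M)\ge2M/\log M-O(M/\log^2M)$.
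\end{IEEEproof}

\section{Comparison with Known Bounds}\label{sec:comp}
Table~\ref{tab} lists the number of bits obtained per weighing. The classical construction lies $\frac12\log\log M$ below the non-adaptive limit, and the proposed scheme lies the same amount above it. The comparison is asymptotic. We have not optimized the constants, and those of Proposition~\ref{prop:slots} are far too large for the scheme to be practical.

\begin{table}[ht]
\centering
\caption{Bits per weighing for $M$ coins, up to an additive $O(1)$}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
\hline
Lindstr\"om~\cite{Lin}, Cantor--Mills~\cite{CM} & $\frac12\log M-\frac12\log\log M$\\
Upper limit for non-adaptive strategies~\cite{ER,Pip} & $\frac12\log M$\\
Proposed scheme, two rounds & $\frac12\log M+\frac12\log\log M-\log\log\log M$\\
Proposed scheme, any number of rounds (optimal) & $\frac12\log M+\frac12\log\log M$\\
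\hline
\end{tabular}
\end{table}

\section{Conclusion}
A Hadamard-modulated feedback code was constructed for the $M$-user adder channel. It shows that the coherent gain of Gaussian feedback codes is also available with discrete inputs, with zero error, and with only one message bit per user. This determines the feedback sum capacity, and the information that an adaptive weighing can carry, to within an additive constant. The exact constant term remains open. So do the second-order term of $T_1^*(M)$ and the question of whether the $\log\log\log M$ term in~\eqref{eq:T2} is necessary.

\appendices
\section{Proof of the Lower Bound in Theorem~\ref{thm:cap}}\label{app:cap}
Put $L:=\log(qM)\ge2$.

\emph{Case 1: $M\ge8L$.} Here $\lambda=L$. Let $k:=\lfloor\log(M/(4L))\rfloor\ge1$. Use the central system of order $k$ if $k\ge800$ and $r<k$, and the full system otherwise. Let $b=r+D-1$. If $b\ge12$, take $P:=K$ and $s:=\lfloor\log(b/6)\rfloor$. If $b<12$, take $P:=0$ and $s:=1$. In both situations $g:=s-1$ satisfies $P(s-1)=Kg$ and
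\begin{equation}\label{eq:g}
\log(b+1)-5\le g\le b\le r+k .
\end{equation}
Use these parameters in every round, except that $P_\nu=0$. Then~\eqref{eq:cond} holds.

Each round but the last has $F=\sum_{\alpha\in\calA}(|\alpha|+r-1)+Kg$ fresh bits, and the last has at most $F$. Since $k+r\le L$,
\begin{equation}
F\le2^k(k+r+g)\le2^{k+1}L\le M/2 .
\end{equation}
Hence two disjoint teams of $F$ users can supply the fresh bits of the odd and the even rounds. Letting $\nu\to\infty$ in Theorem~\ref{thm:code}, we obtain
\begin{equation}\label{eq:rate}
C_0(M,q)\ge\frac{F}{2^k-1}\stackrel{(a)}{\ge}\frac K{2^k-1}\Big(\frac k2+r+g-1\Big)\stackrel{(b)}{\ge}\frac k2+r+\log(r+D)-O(1).
\end{equation}
Step (a) follows from Proposition~\ref{prop:slots}. In (b) we use~\eqref{eq:g}. The factor $K/(2^k-1)$ equals $1$ for the full system. For the central system it is at least $1-400/k$, and the bracket lies in $[0,4k]$ because $r<k$.

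It remains to compare $r+D$ with $L$. We have $r+D\ge(r+k)/800$, because $k<800$, or $r\ge k$, or $D=\lfloor k/6\rfloor$. Next, $M<8L\,2^k$ gives
\begin{equation}
L=\log q+\log M<r+k+4+\log L .
\end{equation}
Since $M\ge16$, we have $L\ge4$ and so $\log L\le L/2$. Therefore $L<2(r+k+4)\le10(r+k)$, and $\log(r+D)\ge\log L-O(1)$. With $k\ge\log(M/L)-3$ and $r\ge\log q-1$, the bound~\eqref{eq:rate} becomes
\begin{equation}
C_0(M,q)\ge\tfrac12\log(M/L)+\log q+\log L-O(1)=\Phi(M,q)-O(1).
\end{equation}

\emph{Case 2: $M<8L$.} Since $\Phi(M,q)\le\log(qM)$, it suffices to achieve $\log(qM)-O(1)$. If $M<128$, a single active user does so. Let $M\ge128$, so that $\log M\le M/16$, and put $q_0:=2^{\lfloor M/16\rfloor}$. Then $M/16\le\log(q_0M)\le M/8$, and Case~1 gives
\begin{equation}
C_0(M,q_0)\ge\log(q_0M)-O(1).
\end{equation}
Also $\log q=L-\log M>M/16$, so $q>q_0$ and $a:=\lfloor q/q_0\rfloor\ge q/(2q_0)$.

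Take a zero-error code for alphabet size $q_0$ and multiply all inputs by $a$. At every time, let user~1 add a new message symbol from $\{0,\ldots,a-1\}$. The inputs are at most $aq_0-1\le q-1$. The new symbol is $Y_t\bmod a$, and the output of the original code is $\lfloor Y_t/a\rfloor$. Hence
\begin{equation}
C_0(M,q)\ge C_0(M,q_0)+\log a\ge\log(qM)-O(1).
\end{equation}

\section{Proof of the Upper Bounds in Theorem~\ref{thm:coin}}\label{app:coin}
Let $q=2$, so $r=0$, and let every fresh bit be a different coin. All waveforms then take values in $\{0,1\}$, and the code of Theorem~\ref{thm:code} is a weighing strategy with $\nu$ rounds. We use only central systems. For order $j\ge800$, write $K(j)$ for the number of slots and $b(j):=\lfloor j/6\rfloor-1$. Then
\begin{equation}\label{eq:Kj}
2^{j-1}\le(1-400/j)2^j\le K(j)\le2^j .
\end{equation}
Define $\psi_1(y):=y/2+\log y$ and $\psi_2(y):=\psi_1(y)-\log\log y$. Both have derivative at most $2$ for $y\ge2$. Throughout, $k\ge k_0$ for a large absolute constant $k_0$.

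\emph{Step 1: Doubling rounds.} Use rounds of orders $800,801,\ldots,k-1$. They take fewer than $T_k:=2^k$ weighings. The round of order $j<k-1$ creates $K(j+1)$ packets of order
\begin{equation}
s(j):=\lfloor\log(b(j)/24)\rfloor=\log j-O(1),
\end{equation}
and $s(j)\ge2$. Since $K(j+1)\le4K(j)$, condition~\eqref{eq:cond} holds. In~\eqref{eq:F}, we count the gain of each packet with the round that resolves it. The number of coins is then at least
\begin{align}
\sum_{j=801}^{k-1}K(j)\Big(\frac j2+s(j-1)-2\Big)&\stackrel{(a)}{\ge}\sum_{j=801}^{k-1}2^j\big(\psi_1(j)-O(1)\big)\nonumber\\
&\stackrel{(b)}{\ge}T_k\big(\psi_1(k)-O(1)\big).
\end{align}
Here (a) follows from~\eqref{eq:Kj}. Step (b) follows from $\psi_1(j)\ge\psi_1(k)-2(k-j)$ and $\sum_{j<k}2^j(k-j)\le2^{k+1}$.

\emph{Step 2: Two rounds.} Let $d:=\lceil\log\log k\rceil$, and use two rounds of orders $k-d$ and $k$. They take fewer than $T_k:=2^k+2^{k-d}$ weighings. The first round creates $K(k)$ packets of order
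\begin{equation}
s:=\Big\lfloor\log\frac{b(k-d)}{12\cdot2^d}\Big\rfloor=\log k-\log\log k-O(1).
\end{equation}
Since $K(k)\le2^{d+1}K(k-d)$, condition~\eqref{eq:cond} holds. By~\eqref{eq:F} and~\eqref{eq:Kj}, the number of coins is at least
\begin{equation}
2^{k-d}\Big(\frac{k-d}2-O(1)\Big)+2^k\Big(\frac k2+s-O(1)\Big)\ge T_k\big(\psi_2(k)-O(1)\big),
\end{equation}
because $2^{-d}(d+\log k)=O(1)$.

\emph{Step 3: An arbitrary number of weighings.} Let $(T_k,\psi)$ be the pair $(T_k,\psi_1)$ of Step~1 or the pair $(T_k,\psi_2)$ of Step~2. In both cases $2^k\le T_k<2^{k+1}$ and $T_{k+1}\le2T_k$. Given $T$, repeatedly subtract the largest $T_k$ that fits, until less than $T_{k_0}$ remains. Each index $k$ is used at most once. Run the corresponding strategies side by side on disjoint sets of coins. This does not increase the number of rounds. Since $\psi(k)\ge\psi(\log T)-2(\log T-k)$ and
\begin{equation}
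\sum_{k_0\le k\le\log T}T_k(\log T-k)=O(T),
\end{equation}
$T$ weighings identify at least $T(\psi(\log T)-c_1)$ coins, for an absolute constant $c_1$. They also identify any smaller number of coins.

\emph{Step 4: Solving for $T$.} Let $G:=\log M+\log\log M$ if $\psi=\psi_1$, and $G:=\log M+\log\log M-2\log\log\log M$ if $\psi=\psi_2$. Take $T:=\lceil2M/(G-2c_1)\rceil$. Then $\log T=\log M-\log\log M+1+o(1)$, and so $\psi(\log T)=G/2+1/2+o(1)$. For large $M$ it follows that
\begin{equation}
T\big(\psi(\log T)-c_1\big)\ge T\,(G/2-c_1)\ge M .
\end{equation}
This proves the upper bound in~\eqref{eq:Tstar}, and also~\eqref{eq:T2}.

\end{document}
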